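\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ee}[1]{{\rm e}^{#1}}
\newcommand{\ii}{{\rm i}}
\newcommand{\vx}{{\bf x}}
\newcommand{\vy}{{\bf y}}
\newcommand{\vX}{{\bf X}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cV}{{\cal V}}
\newcommand{\spe}{{\sf e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\half}{\tfrac12}
\newcommand{\QED}{\hfill$\square$}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\rem}[1]{\bigskip\noindent{\em #1}}

\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{center}
{\Large\bf Higher order identities for the elliptic Calogero-Sutherland model with unequal particle numbers}
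\end{center}

\begin{abstract}
Langmann found second order identities connecting two elliptic
Calogero-Sutherland (eCS) Hamiltonians with arbitrary particle numbers
$N$ and $M$, and he conjectured that they extend to all commuting
operators of the model. Such extensions are known under a balancing
condition, which for his two kernel functions leaves only one case with
$N=M$. We treat all other cases. From the holonomy of a quantum Lax
connection we construct a complete family of operators commuting with the
non-stationary eCS operator, and we prove that both kernel functions obey
an identity for every member of this family. The operators are not
differential operators, and this is unavoidable: we show that the
conjecture fails for the higher commuting differential operators. As an
application we obtain a Cauchy expansion for elliptic deformations of the
Jack polynomials.
\end{abstract}

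\section{Background and result}

For $\lambda>0$ and $q=\ee{-\beta/2}$, $\beta>0$, the Hamiltonian of the
elliptic Calogero-Sutherland (eCS) model is
\[
H_{\lambda,N}(\vx)=-\sum_{j=1}^N\frac{\partial^2}{\partial x_j^2}
+2\lambda(\lambda-1)\sum_{j<l}V(x_j-x_l),
\]
where $V=-\phi'$, $\phi=\theta'/\theta$ and
$\theta(x)=\sin(x/2)\prod_{n\geq1}(1-2q^{2n}\cos x+q^{4n})$. It belongs to
a family of commuting differential operators $H^{(r)}_N$, $1\leq r\leq N$,
with elliptic coefficients and principal parts $\sum_j(\ii\partial_j)^r$
\cite{OP,OS}. Langmann \cite{L1} showed that the functions
\begin{align*}
F_{N,M}&=\prod_{j<l}\theta(x_j-x_l)^\lambda\prod_{k<l}\theta(y_k-y_l)^\lambda
\prod_{j,k}\theta(x_j-y_k)^{-\lambda},\\
\tilde F_{N,M}&=\prod_{j<l}\theta(x_j-x_l)^\lambda\prod_{k<l}\theta(y_k-y_l)^{1/\lambda}
\prod_{j,k}\theta(x_j-y_k)
\end{align*}
of $\vx\in\C^N$ and $\vy\in\C^M$ (constant phases play no role) satisfy
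\begin{align}
\bigl[H_{\lambda,N}(\vx)-H_{\lambda,M}(\vy)+2\kappa\partial_\beta-c\bigr]F_{N,M}&=0,
&\kappa&=\lambda(N-M),\label{old1}\\
\bigl[H_{\lambda,N}(\vx)+\lambda H_{1/\lambda,M}(\vy)+2\kappa\partial_\beta-\tilde c\bigr]\tilde F_{N,M}&=0,
&\kappa&=\lambda N+M,\label{old2}
\end{align}
with explicit $c,\tilde c$ independent of $\vx,\vy$. Both functions are
also annihilated by the total momentum
$\cP=\ii\sum_j\partial_{x_j}+\ii\sum_k\partial_{y_k}$. He conjectured that
there are similar identities for all the $H^{(r)}_N$.

We call $\kappa$ the {\em level}. The higher order elliptic identities we
know of all require the balancing condition $\kappa=0$. For $F_{N,N}$ they
go back to Ruijsenaars \cite{R}, who treated the relativistic model; see
\cite[Section 4]{HR} for the non-relativistic case. The most general
result, due to Halln\"as, Langmann, Noumi and Rosengren \cite{HLNR}, covers
balanced relativistic systems with two kinds of particles. At non-zero
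level, \eqref{old1} and \eqref{old2} were extended to arbitrary masses in
\cite{L2} and applied in \cite{AL}, but at second order only. In this paper
we obtain identities of all orders for every $\kappa\neq0$, that is, for
$F_{N,M}$ with $N\neq M$ and for all $\tilde F_{N,M}$.

We first describe the functions on which our operators act. Put
\[
w_0=q^2\ee{\ii(x_1-x_N)},\qquad w_j=\ee{\ii(x_{j+1}-x_j)}\quad(1\leq j<N),
\]
and, for $p\in\C^N$, let $\cV_p=\ee{\ii p\cdot\vx}\,\C[[w_0,\dots,w_{N-1}]]$.
We write $w^\alpha=q^{2\alpha_0}\ee{\ii\nu(\alpha)\cdot\vx}$. The polydisc
$|w_j|<1$ corresponds to the region $\im x_1<\dots<\im x_N<\im x_1+\beta$.
By a {\em series operator} we mean an operator acting term by term on the
spaces $\cV_p$ through a formula
\[
q^{2n}\ee{\ii p\cdot\vx}\mapsto q^{2n}\ee{\ii p\cdot\vx}\sum_\alpha t_\alpha(p)w^\alpha
\]
with entire functions $t_\alpha$; we call $t_0$ its {\em leading symbol}.
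Series operators in $\vx$ or in $\vy$ also act on the analogous spaces for
the $N+M$ variables $(\vx,\vy)$, the other variables being parameters. The
functions $F_{N,M}$ and $\tilde F_{N,M}$ lie in such spaces, and their
series converge in the unit polydisc.

\head{Theorem 1:} {\it Let $\lambda>0$ and $\kappa\in\R\setminus\{0\}$. For
each $r\geq1$ there is a unique series operator $I_r=I_r(\vx;\lambda,\kappa)$
with leading symbol $\sum_{j=1}^N\ee{2\pi\ii rp_j/\kappa}$ which commutes
with $H_{\lambda,N}(\vx)+2\kappa\partial_\beta$. These operators commute
with each other, $I_1,\dots,I_N$ are algebraically independent, and
\[
\Delta_N(u;\vx;\lambda,\kappa)=\exp\Bigl(-\sum_{r\geq1}\frac{(-u)^r}{r}I_r\Bigr)
\]
is a polynomial of degree $N$ in $u$. Each $I_r$ preserves the series
which converge in the unit polydisc, also in the presence of further
variables.}

\head{Theorem 2:} {\it (a) Let $d=N-M\neq0$ and $\kappa=\lambda d$. Then,
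for all $r\geq1$,
\begin{equation}\label{new1}
\bigl[I_r(\vx;\lambda,\kappa)-I_r(\vy;\lambda,-\kappa)-c_r\bigr]F_{N,M}=0,
\end{equation}
where $c_r=(-1)^{r+r/d}\,d$ if $d$ divides $r$, and $c_r=0$ otherwise. For
$N>M$ this is equivalent to
\begin{equation}\label{det}
\Delta_N(u;\vx;\lambda,\kappa)F_{N,M}
=\bigl(1+u^{N-M}\bigr)\,\Delta_M(u;\vy;\lambda,-\kappa)F_{N,M}.
\end{equation}
(b) Let $\kappa=\lambda N+M$. Then, for all $r\geq1$,
\begin{equation}\label{new2}
\Bigl[\sin\Bigl(\frac{\pi r\lambda}{\kappa}\Bigr)I_r(\vx;\lambda,\kappa)
+\sin\Bigl(\frac{\pi r}{\kappa}\Bigr)I_r(\vy;1/\lambda,\kappa/\lambda)\Bigr]\tilde F_{N,M}=0.
\end{equation}}

By Theorem 1 these are identities between holomorphic functions. An
explicit formula for $I_r$ is given in \eqref{T}, \eqref{S} and \eqref{I}
below.

The next result shows that the $I_r$ cannot be replaced by the
$H^{(r)}_N$. A coefficient is called {\em elliptic} if it is meromorphic in
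$(\vx,\vy,\beta)$ and has periods $2\pi$ and $\ii\beta$ in every $x_j$ and
$y_k$.

\head{Theorem 3:} {\it Let $F$ be $F_{N,M}$ or $\tilde F_{N,M}$, with
$\kappa\neq0$, and let $\cK$ be the operator in \eqref{old1} or
\eqref{old2}, respectively.

(a) If $R_0,R_1$ are differential operators in $(\vx,\vy)$ with elliptic
coefficients and $(R_0+R_1\partial_\beta)F=0$, then
$R_0+R_1\partial_\beta=A\cP+B\cK$ for two such operators $A,B$.

(b) Let $3\leq r\leq N$. Give weight $j$ to $H^{(j)}$, weight $2$ to
$\partial_\beta$ and weight $0$ to functions of $\beta$. There is no
identity $[H^{(r)}_N(\vx)+R]F=0$ in which $R$ is a non-commutative
polynomial of weight at most $r$ in functions of $\beta$, $\partial_\beta$,
the $H^{(j)}_N(\vx)$ with $j<r$, and the $H^{(k)}_M(\vy)$. The same holds
with $\vx$ and $\vy$ interchanged.}

\rem{Remark 1.1:} For $\lambda=1$, uniqueness gives
$I_r=\sum_j\exp(2\pi r\partial_j/\kappa)$, and Theorem 2 consists of
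difference equations for theta functions. For example, \eqref{new1} with
$(N,M,r)=(2,0,1)$ reads $\theta(x+\pi)+\theta(x-\pi)=0$. \QED

\rem{Remark 1.2:} If $r/\kappa\in\Z$, then $I_r$ is a scalar on each
$\cV_p$ (see Lemma 3). Also, the sines in \eqref{new2} may vanish. So some
of the identities are trivial for rational $\lambda$. For irrational
$\lambda$ and $N,M\geq1$ neither degeneration occurs. \QED

\rem{Remark 1.3:} We prove \eqref{new2} as a special case of an identity
for two arbitrary deformed eCS systems, Eq.\ \eqref{main} below. This
extends Corollary 1 of \cite{L2} to all orders, at every non-zero level.
\QED

\bigskip

Our construction uses several known ideas. The Lax matrix is Krichever's
\cite{Kr}, with masses inserted as in the trigonometric work of Sergeev and
Veselov \cite{SV}; for quantum elliptic Lax pairs see \cite{Cha}. In the
classical theory the monodromy of the Lax connection is conserved by the
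non-autonomous flow \cite{T}, and Cauchy matrices intertwine Lax matrices
under B\"acklund transformations \cite{NP}. Generating integrals by one
matrix element of a Lax operator, and letting this operator act on power
sums, are ideas of Nazarov and Sklyanin \cite{NS} and of \cite{SV}.
Cherednik \cite{Che} obtained the $H^{(r)}_N$ at level zero, and the
operator $H+2\kappa\partial_\beta$ at any level, from elliptic Dunkl
operators. Infinite order operators at non-critical level occur in the work
of Kac \cite{Ka} and, for non-stationary Ruijsenaars functions, in
\cite{LNS}.

Section 2 contains the derivation of Theorems 1 and 2, with some details
postponed to Appendix A. In Section 3 we give an application and mention
open questions. Two elementary computations and the proof of Theorem 3 are
in Appendix B.

\section{Derivation from the Lax connection}

\noindent{\bf Two matrix identities.} We give each particle a mass
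$m_j\in\{1,-1/\lambda\}$ and put $a=\sum_jm_j$ and $x_{jl}=x_j-x_l$. The
deformed eCS Hamiltonian is
\[
\cH=-\sum_j\frac{\partial_j^2}{m_j}+\sum_{j<l}\gamma_{jl}V(x_{jl}),\qquad
\gamma_{jl}=2\lambda m_l(\lambda m_j^2-1)=\gamma_{lj}.
\]
It equals $H_{\lambda,N}$ if all masses are $1$. We write
$\cD=\cH+2\kappa\partial_\beta$, and for the moment we allow any complex
$\kappa\neq0$. We need the Kronecker function
$\chi(x,z)=\theta'(0)\theta(x+z)/[\theta(x)\theta(z)]$ and the classical
expansions
\begin{equation}\label{four}
\begin{split}
\phi(x)&=\half\cot\tfrac x2+2\sum_{n,l\geq1}q^{2nl}\sin nx,\\
\chi(x,z)&=\half\cot\tfrac x2+\half\cot\tfrac z2+2\sum_{n,l\geq1}q^{2nl}\sin(nx+lz).
\end{split}
\end{equation}
The Lax matrix $L(z)=L(\vx;z)$ has entries
\[
L_{jj}=\frac{\partial_j}{m_j}-\lambda m_j\phi(z),\qquad
L_{jl}=-\lambda m_l\,\chi(x_{jl},z)\quad(j\neq l).
\]
By \eqref{four} it acts on $\cV_p^N$, and it does not lower the degree in
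$w$. The residue of $L/\kappa$ at $z=0$ is $\iota\varpi$, where
\begin{equation}\label{res}
\iota f=(f,\dots,f),\qquad \varpi h=-\frac\lambda\kappa\sum_jm_jh_j,\qquad
\varpi\iota=s:=-\frac{\lambda a}{\kappa}.
\end{equation}

\head{Lemma 1:} {\it There is a matrix $Q(z)$ with entries in $\C[[w]]$,
whose coefficients are entire and $2\pi$-periodic in $z$, such that
$Q(0)\iota=0$, $\varpi Q(0)=0$ and $[\cD+Q(z),\kappa\partial_z-L(z)]=0$.}

\bigskip

Now take a second system $\vy$, with masses $\mu_k\in\{1,-1/\lambda\}$ and
$b=\sum_k\mu_k$, and let
\begin{equation}\label{F}
F=\Psi_0(\vx)\Psi_0(\vy)\prod_{j,k}\theta(x_j-y_k)^{-\lambda m_j\mu_k},\qquad
\Psi_0(\vx)=\prod_{j<l}\theta(x_{jl})^{\lambda m_jm_l}.
\end{equation}
For $m_j=1$ this is $F_{N,M}$ if all $\mu_k=1$, and it is $\tilde F_{N,M}$ if
all $\mu_k=-1/\lambda$.

\head{Lemma 2:} {\it If $\kappa=\lambda(a-b)$, the $N\times M$ matrix
$G_{jk}(z)=\chi(x_j-y_k,z)F$ satisfies
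\[
\kappa\partial_zG=\bigl[L(\vx;z)+L(\vy;-z)\bigr]G,
\]
where the first Lax matrix acts on the index $j$ and the second on $k$.}

\bigskip

Both lemmas are proved in Appendix B.1.

\head{Holonomy operators.} Let $\cV,\cE$ be finite dimensional spaces with
maps $\iota:\cV\to\cE$ and $\varpi:\cE\to\cV$ such that $\varpi\iota$ is a
scalar $s$. Let $\Omega(z)\in{\rm End}\,\cE$ be $2\pi$-periodic and
holomorphic off $2\pi\Z$, with a simple pole of residue $\iota\varpi$ at
$z=0$. For $s\notin\Z$ there are solutions
\[
U(z)=z^s(\iota+O(z)),\qquad U^*(z)=z^{-s}(\varpi+O(z))
\]
of $\partial_zU=\Omega U$ and $\partial_zU^*=-U^*\Omega$. Any solution of
the first equation which is $z^s$ times a holomorphic function is
determined by its leading coefficient, and likewise for the second equation
and $z^{-s}$. The counterclockwise monodromy $\cM$ around $0$ satisfies
\begin{equation}\label{M}
\cM^{\pm1}=1+\frac{\ee{\pm2\pi\ii s}-1}{s}\,UU^*
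\end{equation}
(see Appendix A.1). Let $\cA_\pm$ be the holonomy of $\partial_z-\Omega$
along the segment from $\pm\ii\eps$ to $\pm\ii\eps+2\pi$, where $\eps>0$.
We define
\begin{equation}\label{T}
T_\pm(u)=1-\frac{\ee{\pm2\pi\ii s}-1}{s}\sum_{r\geq1}u^r\,
U^*(\pm\ii\eps)\,\cA_\pm^r\,U(\pm\ii\eps)
\end{equation}
and operators $S_r\in{\rm End}\,\cV$ by
\begin{equation}\label{S}
\log T_+(u)=2\ii\sum_{r\geq1}\frac{u^r}{r}S_r .
\end{equation}
These do not depend on $\eps$, nor on the branch of $z^s$. We show in
Appendix A.1 that they extend to $s\in\Z$ and depend holomorphically on the
data. The construction is {\em natural}: linear maps which intertwine two
sets of data $(\iota,\varpi,\Omega)$ with the same $s$ also intertwine the
$T_\pm(u)$.

If $\dim\cV=1$, then \eqref{M} is a perturbation of rank one, so
$T_\pm(u)=\det(1-u\cA_\pm\cM^{\pm1})/\det(1-u\cA_\pm)$. On the punctured
cylinder the loop defining $\cA_\pm\cM^{\pm1}$ is freely homotopic to the
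one defining $\cA_\mp$. Hence
\begin{equation}\label{rank1}
T_\pm(u)=\frac{\det(1-u\cA_\mp)}{\det(1-u\cA_\pm)}\qquad(\dim\cV=1).
\end{equation}

We apply the construction with $\cV$ equal to $\cV_p$ modulo terms of degree
greater than $D$, with $\cE=\cV^N$, $\Omega=L/\kappa$ and \eqref{res}. By
naturality the results for different $D$ and $p$ fit together to series
operators $T_\pm(u)$ and $S_r=S_r(\vx;\kappa)$, holomorphic in $\kappa\neq0$
and continuous in $\lambda$.

\head{Lemma 3:} {\it The coefficients of $T_\pm(u)$ commute with each other
and with $\cD$, and $T_+(u)T_-(u)=1$. The leading symbol of $S_r$ is
\[
\sigma_r(p)=\sum_j\sin\Bigl(\frac{\pi r\lambda m_j}{\kappa}\Bigr)Y_j^r,\qquad
Y_j=\ee{2\pi\ii p_j/(\kappa m_j)}.
\]
For generic $p$, any series operator which commutes with $\cD$ is diagonal
in a basis of eigenvectors of $\cD$ in $\cV_p$, with eigenvalues
$t_0(p+\nu(\alpha))$.}

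\rem{Proof.} The operator $\cD$ is triangular on the monomials
$\ee{\ii p\cdot\vx}w^\alpha$, with diagonal entries
$\sum_j(p_j+\nu_j(\alpha))^2/m_j-2\kappa\alpha_0$. For generic $p$ these
are distinct, because $\nu(\alpha)$ and $\alpha_0$ determine $\alpha$ and
$\kappa\neq0$. This gives the last statement.

For the rest we may assume, by continuity, that $s\notin\Z$ and that $p$ is
generic. By Lemma 1, $\cD+Q(z)$ maps solutions to solutions. It is periodic,
so $\cD+Q(\pm\ii\eps)$ commutes with $\cA_\pm$. Comparing leading
coefficients gives $(\cD+Q)U=U\cD$ and $U^*(\cD+Q)=\cD U^*$. Thus $T_\pm(u)$
commutes with $\cD$, and all its coefficients are diagonal in one basis.

The leading symbol is found by taking $D=0$, where $\dim\cV=1$. Then
$\partial_j$ becomes $\ii p_j$, $\phi(z)$ becomes $\half\cot\frac z2$, and
$\chi(x_{jl},z)$ becomes $\half\cot\frac z2+\frac\ii2\,{\rm sgn}(l-j)$. As
$\im z\to\pm\infty$, the matrix $L(z)$ therefore tends to a triangular
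matrix with diagonal entries $\ii(p_j/m_j\pm\lambda m_j/2)$. So $\cA_\pm$ has
eigenvalues $Y_j\ee{\pm\ii\pi\lambda m_j/\kappa}$, and \eqref{rank1} gives the
leading symbol
\[
\prod_j\frac{1-uY_j\ee{\mp\ii\pi\lambda m_j/\kappa}}{1-uY_j\ee{\pm\ii\pi\lambda m_j/\kappa}}
\]
for $T_\pm(u)$. This implies $T_+T_-=1$ and the formula for $\sigma_r$. \QED

\bigskip

Suppose that $r\lambda/\kappa\in\Z$. Then the terms of $\sigma_r$ with
$m_j=1$ vanish, and the terms with $m_j=-1/\lambda$ are unchanged when $p_j$
is shifted by an integer. By Lemma 3 and continuity in $p$,
\begin{equation}\label{scalar}
S_r=\sigma_r(p)\quad\mbox{on $\cV_{p+\nu}$ for all $\nu\in\Z^N$,}\qquad
\mbox{if }r\lambda/\kappa\in\Z .
\end{equation}

\head{Proof of Theorem 1.} Let all $m_j=1$. By \eqref{scalar}, $S_r$ vanishes
at the zeros of $\sin(\pi r\lambda/\kappa)$, and these zeros are simple.
Hence
\begin{equation}\label{I}
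I_r=S_r/\sin(\pi r\lambda/\kappa)
\end{equation}
is holomorphic for all $\kappa\neq0$. It commutes with $\cD$ and has leading
symbol $\sum_jY_j^r$. By the last statement of Lemma 3, a series operator
commuting with $\cD$ is determined by its leading symbol. Leading symbols
are multiplicative, and that of $\Delta_N$ is $\prod_j(1+uY_j)$. All
algebraic assertions follow. Convergence is proved in Appendix A.3. \QED

\head{Identities: the non-resonant case.} Our aim is to prove, for arbitrary
masses and $F$ as in \eqref{F}, that
\begin{equation}\label{main}
\bigl[S_r(\vx;\kappa)+S_r(\vy;-\kappa)\bigr]F=0,\qquad\kappa=\lambda(a-b)\neq0 .
\end{equation}
The exponents \eqref{res} of the two systems, at levels $\kappa$ and
$-\kappa$, are $s=-a/(a-b)$ and $s'=b/(a-b)$, so that $s+s'=-1$. We first
assume that $s\notin\Z$. We work in a truncation of the space of series in
$(\vx,\vy)$ which contains $F$. All operators attached to $\vx$ commute with
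all those attached to $\vy$.

By Lemma 2, $U_y^*(-z)G(z)$ solves the equation of the $\vx$-system and
$U_x^*(z)G(z)$ solves that of the $\vy$-system in the variable $-z$. Every
entry of $G$ is $F/z+O(1)$. Comparing leading coefficients we find
\begin{equation}\label{proj}
U_y^*(-z)G(z)=\zeta s'\,U_x(z)F,\qquad U_x^*(z)G(z)=\zeta s\,U_y(-z)F,
\end{equation}
with the same constant $\zeta=(-z)^{-s'}/z^{-s'}$ in both equations.

Lemma 2 also shows that $G(\ii\eps+2\pi)=\cA_{x,+}\cA_{y,-}^{-1}G(\ii\eps)$.
Since $G$ is periodic, $\cA_{x,+}^rG(\ii\eps)=\cA_{y,-}^rG(\ii\eps)$. We apply
$U_x^*(\ii\eps)U_y^*(-\ii\eps)$ to this equation and use \eqref{proj}:
\[
s^{-1}\,U_x^*\cA_{x,+}^rU_x\,F=(s')^{-1}\,U_y^*\cA_{y,-}^rU_y\,F .
\]
As $\ee{2\pi\ii s}=\ee{-2\pi\ii s'}$, this says that $T_{x,+}(u)F=T_{y,-}(u)F$.
By Lemma 3, $T_{x,+}(u)T_{y,+}(u)F=F$, and taking logarithms gives
\eqref{main}.

Two difficulties remain for $F_{N,M}$. The exponent $s$ can be an integer,
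and \eqref{main} reads $0=0$ when $N-M$ divides $r$, since the sine in
\eqref{I} then vanishes. Both occur for all $r$ when $N-M=1$. We remove them
by making $a$ and $b$ continuous variables.

\head{Second quantization.} Let $\cF=\C[P_n:n\in\Z\setminus\{0\}]$, and put
$P_0=a$, now an arbitrary complex number. For
$h\in\cF[\ee{\pm\ii\xi}][[q^2]]$ define
\begin{equation}\label{Lhat}
\hat Lh=(1-\lambda)\partial_\xi h+\sum_{n\neq0}\ii n\,\ee{\ii n\xi}\frac{\partial h}{\partial P_n}
+\lambda\bigl\langle\phi(\xi-\xi')h(\xi)-\chi(\xi-\xi',z)h(\xi')\bigr\rangle ,
\end{equation}
where $\langle\cdot\rangle$ replaces $\ee{\ii n\xi'}$ by $P_n$. By \eqref{four},
the expression in the bracket is a Laurent polynomial in $\ee{\ii\xi}$ and
$\ee{\ii\xi'}$ at each order in $q^2$. Take $\Omega=\hat L/\kappa$, let $\iota$
be the inclusion of $\cF[[q^2]]$, and let
$\varpi h=-(\lambda/\kappa)\langle h(\xi')\rangle$. In Appendix A.2 we check
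that the holonomy construction applies. It yields $\C[[q^2]]$-linear
operators $\hat S_r(a,\kappa)$ on $\cF[[q^2]]$, holomorphic in $(a,\kappa)$ and
continuous in $\lambda$. They preserve the {\em charge}, defined by giving
$P_n$ charge $n$. We also show there that, for any finite system of total
mass $a$,
\begin{equation}\label{spec}
S_r(\vx;\kappa)\,\Psi_0\,\spe(f)=\Psi_0\,\spe\bigl(\hat S_r(a,\kappa)f\bigr),\qquad
\spe:P_n\mapsto\sum_jm_j\ee{\ii nx_j}.
\end{equation}

We use the following {\em density argument}. Let $\lambda$ be irrational. For
a system with at least $2n_0$ particles, the functions $\spe(P_n)$ with
$0<|n|\leq n_0$ are algebraically independent, since their Jacobian is of
Vandermonde type. The total masses $N_1-N_2/\lambda$ of such systems are dense
in $\R$. So a polynomial in the $P_n$ with coefficients holomorphic in $a$
vanishes identically if all its specializations vanish. The same holds for
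two sets of variables, even if we omit a closed nowhere dense set of pairs
$(a,b)\in\R^2$. Identities obtained in this way extend to rational $\lambda$
by continuity.

The function $\Psi_0$ lies in $\cV_{p^0}$ with
$p^0_j=\half\lambda m_j(\sum_{l>j}m_l-\sum_{l<j}m_l)$, and the sum defining
$\sigma_r(p^0)$ telescopes to $\sin(\pi r\lambda a/\kappa)$. By \eqref{scalar},
\eqref{spec} and the density argument, $\hat S_r(a,\kappa)$ equals this scalar
whenever $r\lambda/\kappa\in\Z$. Therefore
\begin{equation}\label{J}
\hat I_r(a,\kappa)=\frac{\hat S_r(a,\kappa)-\sin(\pi r\lambda a/\kappa)}{\sin(\pi r\lambda/\kappa)}
\end{equation}
is holomorphic for all $a$ and all $\kappa\neq0$. For $N$ particles of mass $1$
it specializes to $I_r$ minus a constant. This is clear when the denominator
is non-zero, and follows in general by continuity in $\kappa$ at fixed $a=N$.

\head{Proof of Theorem 2.} Let $P_n'$ be a second set of variables, with
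$P_0'=b$; operators acting on them carry a prime. The product formula for
$\theta$ gives
\begin{equation}\label{FPi}
F={\rm const}\cdot\ee{-\ii\lambda(bX-aY)/2}\,\Psi_0(\vx)\Psi_0(\vy)\,\spe(\Pi),
\end{equation}
where $X=\sum_jm_jx_j$, $Y=\sum_k\mu_ky_k$ and
\[
\Pi=\exp\Bigl(\lambda\sum_{n\geq1}\frac{P_{-n}P'_n+q^{2n}P_nP'_{-n}}{n(1-q^{2n})}\Bigr).
\]
The part of $\Pi$ of given order in $q^2$ and given charge in the $P'_n$ is a
polynomial, and we treat such parts separately. We have
$\ee{-\ii vX}L\,\ee{\ii vX}=L+\ii v$, so conjugation by $\ee{\ii vX}$ multiplies
$S_r$ by $\ee{2\pi\ii rv/\kappa}$. Hence \eqref{main} is the specialization of
\begin{equation}\label{stable}
\bigl[\ee{-\ii\pi r\lambda b/\kappa}\hat S_r(a,\kappa)
+\ee{-\ii\pi r\lambda a/\kappa}\hat S'_r(b,-\kappa)\bigr]\Pi=0,\qquad\kappa=\lambda(a-b).
\end{equation}
We have proved \eqref{main} whenever $a/(a-b)\notin\Z$. By the density
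argument, \eqref{stable} holds for all $a\neq b$ and all $\lambda>0$.
Specializing again gives \eqref{main} without restriction.

If all $\mu_k=-1/\lambda$, then $L(\vy;z)$ is $-\lambda$ times the Lax matrix
with coupling $1/\lambda$ and unit masses. Thus
$S_r(\vy;-\kappa)=\sin(\pi r/\kappa)\,I_r(\vy;1/\lambda,\kappa/\lambda)$, and
\eqref{main} becomes \eqref{new2}.

For (a) we note that
\[
\ee{-\ii\pi r\lambda b/\kappa}\sin(\pi r\lambda a/\kappa)
-\ee{-\ii\pi r\lambda a/\kappa}\sin(\pi r\lambda b/\kappa)=\sin\pi r=0 .
\]
We subtract this from the operator in \eqref{stable} and divide by
$\sin(\pi r\lambda/\kappa)=\sin(\pi r/(a-b))$, which is non-zero for generic
$a,b$. Since \eqref{J} is holomorphic, the result
\[
\bigl[\ee{-\ii\pi r\lambda b/\kappa}\hat I_r(a,\kappa)
-\ee{-\ii\pi r\lambda a/\kappa}\hat I'_r(b,-\kappa)\bigr]\Pi=0
\]
holds for {\em all} $a\neq b$. At $(a,b)=(N,M)$ it specializes to \eqref{new1}
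with some constant $c_r$. The leading exponents of $F_{N,M}$ are
$\lambda(d+1-2j)/2$ for $x_j$ and $\lambda(N+M+1-2k)/2$ for $y_k$. Hence
\[
c_r=\sum_{j=1}^N\ee{\ii\pi r(d+1-2j)/d}-\sum_{j=d+1}^N\ee{\ii\pi r(d+1-2j)/d},
\]
where we put $j=N+1-k$ in the second sum. What remains is a geometric sum
over $|d|$ consecutive values of $j$, and it has the stated value. Finally,
$\exp(-\sum_rc_r(-u)^r/r)=1+u^d$ for $d>0$, which gives \eqref{det}. \QED

\section{Conclusions}

Together with the known case $N=M$, our theorems answer the question raised
in \cite{L1}. At level zero the kernel function intertwines the commuting
differential operators. At non-zero level it intertwines none beyond the
second, but it obeys an identity for each $I_r$.

As an application we extend the Cauchy expansion of Jack polynomials
\cite{St}. Let $\lambda$ be irrational, $d=N-M>0$ and $\kappa=\lambda d$. Let
$\Lambda_N$ be the ring of symmetric Laurent polynomials in the
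$\ee{\ii x_j}$. By \eqref{spec} and \eqref{J}, $\Psi_0^{-1}I_r\Psi_0$ acts on
$\Lambda_N[[q^2]]$. At $q=0$ it is triangular on the monomial symmetric
functions, labelled by integers $n_1\geq\dots\geq n_N$. Its diagonal entries
are $\sum_jY_j^r$ with $p_j=n_j+\lambda(N+1-2j)/2$. Since
$Y_j^{2d}=\ee{4\pi\ii n_j/\lambda}$, the multiset $\{Y_j\}$ determines $n$. So
a generic linear combination of $I_1,\dots,I_N$ has simple spectrum at $q=0$.
Perturbation theory in $q^2$ then gives a basis $J_n(\vx;\kappa)$ of
$\Lambda_N[[q^2]]$ consisting of joint eigenfunctions. At $q=0$ these are the
Jack polynomials, because the $I_r$ then commute with the Sutherland
Hamiltonian. We define $J_n(\vy;-\kappa)$ in the same way.

\head{Corollary:} {\it There are $C_n\in\C[[q^2]]$ such that
\[
\spe(\Pi)=\sum_{n_1\geq\dots\geq n_M}C_n\,J_{n^*}(\vx;\kappa)\,J_n(\vy;-\kappa),
\]
where $n^*\in\Z^N$ is the decreasing rearrangement of
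$(-n_1,\dots,-n_M,0,\dots,0)$.}

\rem{Proof.} Expand $\spe(\Pi)$ in the products
$J_{n'}(\vx;\kappa)J_n(\vy;-\kappa)$ and insert this in \eqref{FPi} and
\eqref{det}. If a product occurs, the eigenvalues of the two sides of
\eqref{det} on it agree, in particular at $q=0$. Compare the zeros of these
two polynomials in $u$ and raise them to the power $-2d$. This shows that the
multiset $\{\ee{4\pi\ii n'_j/\lambda}\}$ consists of the
$\ee{-4\pi\ii n_k/\lambda}$ and $d$ copies of $1$. Hence $n'=n^*$. \QED

\bigskip

We have not computed the $C_n$. We have also not studied how the $H^{(r)}_N$
arise from the $I_r$ as $\kappa\to0$, or whether a similar construction
removes the balancing condition from the relativistic identities in
\cite{HLNR}.

\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
\section*{Appendix A: Holonomy operators. Details}

\noindent{\bf A.1 Local solutions.} Write
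$\Omega=\rho/z+\sum_{k\geq0}B_kz^k$ with $\rho=\iota\varpi$, so that
$\rho^2=s\rho$. For $s\notin\Z$ the matrix $\rho$ is diagonalizable and its
eigenvalues lie in $\{0,s\}$. By Frobenius' theorem there is a fundamental
solution $Z(z)z^\rho$ with $Z$ holomorphic and $Z(0)=1$. Then $U=z^sZ\iota$,
$U^*=z^{-s}\varpi Z^{-1}$ and $\cM=Z\ee{2\pi\ii\rho}Z^{-1}$, which gives
\eqref{M}.

The coefficients in $U=\sum_nU_nz^{s+n}$ and $U^*=\sum_nU_n^*z^{n-s}$ obey
\begin{equation}\label{rec}
U_n=\frac{1+\rho/n}{n+s}\sum_{k<n}B_kU_{n-1-k},\qquad
U^*_n=-\sum_{k<n}U^*_{n-1-k}B_k\,\frac{1-\rho/n}{n-s}
\end{equation}
for $n\geq1$, because $(n\pm s\mp\rho)^{-1}=(1\pm\rho/n)/(n\pm s)$. This proves
the uniqueness statements. It also shows that the only denominators in $U_n$
and $U_n^*$ are $(1+s)\cdots(n+s)$ and $(1-s)\cdots(n-s)$, respectively. So
$U/\Gamma(1+s)$ and $U^*/\Gamma(1-s)$ are defined for all $s$. Their series
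converge for small $|z|$, locally uniformly in the data, by the majorant in
A.3. Since
\[
\frac{\ee{\pm2\pi\ii s}-1}{s}\,\Gamma(1+s)\Gamma(1-s)=\pm2\pi\ii\,\ee{\pm\ii\pi s},
\]
formula \eqref{T} extends holomorphically to all $s$. Naturality is evident
from \eqref{rec}.

\head{A.2 The operator $\hat L$.} Give $\ee{\ii n\xi}$ and $P_n$ charge $n$ and
weight $|n|$, and give $q^2$ charge $0$ and weight $-2$. The maps $\hat L$,
$\iota$ and $\varpi$ preserve the charge and do not increase the weight. For
the first two terms in \eqref{Lhat} this is clear. The divided difference
$\cot\frac{\xi-\xi'}2\,(\ee{\ii n\xi}-\ee{\ii n\xi'})$ consists of monomials of
weight $|n|$. A term $q^{2nl}\ee{\pm\ii n(\xi-\xi')}$ raises the weight by at
most $2n-2nl\leq0$. Modulo any power of $q^2$, the monomials of charge $c$ and
weight at most $W$ span a finite dimensional space. The holonomy construction
applies to these spaces, with $s=-\lambda a/\kappa$, and by naturality it
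defines $\hat S_r(a,\kappa)$.

For a finite system, map $h$ to the vector with components
$h_j=\spe(h)|_{\xi=x_j}$. We have
\[
(\Psi_0^{-1}L\Psi_0h)_j=\frac{\partial_jh_j}{m_j}-\lambda m_j\phi(z)h_j
+\lambda\sum_{l\neq j}m_l\bigl[\phi(x_{jl})h_j-\chi(x_{jl},z)h_l\bigr].
\]
By the chain rule, $\partial_jh_j/m_j$ is the specialization of
$\partial_\xi h/m_j$ plus that of the second term in \eqref{Lhat}. The last term
in \eqref{Lhat} specializes to the above sum over $l\neq j$ together with a
term $l=j$, which equals $\lambda m_j[\partial_\xi h-\phi(z)h]$. Since
\begin{equation}\label{mass}
1/m-\lambda m=1-\lambda\qquad\mbox{for }m\in\{1,-1/\lambda\},
\end{equation}
multiplication by $\Psi_0$ composed with specialization intertwines $\hat L$
and $L$. It also intertwines the maps $\iota$ and $\varpi$.

A monomial of charge $c$ and weight at most $W$ specializes to a combination
of terms
\[
q^{2n}\ee{\ii\nu\cdot\vx}=\ee{\ii cx_1}w_0^n\prod_{j=1}^{N-1}w_j^{\,n+\nu_{j+1}+\dots+\nu_N},
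\qquad\sum_j|\nu_j|\leq W+2n .
\]
The exponents of the $w_j$, $j\geq1$, are at least $(c-W)/2$. So, after
multiplication by $\Psi_0$, all these terms lie in one space $\cV_{p^0+\nu'}$
with $\nu'\in\Z^N$, and high powers of $q^2$ have high degree there. We thus
obtain intertwiners between finite dimensional truncations, and naturality
gives \eqref{spec}.

\head{A.3 Convergence.} Let all $m_j=1$ and let $\kappa_0\neq0$ be real. Fix
$0<\varrho<1$ and use the norm
$\|\ee{\ii p\cdot\vx}\sum f_\alpha w^\alpha\|=\sum|f_\alpha|\varrho^{|\alpha|}$ on
the truncation at degree $D$; further variables may be present. Below, $C$
denotes constants independent of $D$ and $\eps$, while $C_\eps$ may depend on
$\eps$. Let $|\kappa-\kappa_0|=\eps$. For small $\eps$ we have $s\notin\Z$ and
$\sin(\pi r\lambda/\kappa)\neq0$ on this circle.

Write $L={\rm diag}(\partial_j)+L_1(z)$. By \eqref{four}, $zL_1(z)$ is bounded on
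a fixed disc around $0$, and $\|L_1(z)\|\leq C_\eps$ on the line $\im z=\eps$,
both uniformly in $D$. The operator $\partial_j$ is diagonal, with eigenvalues
$\ii(p_j+\nu_j)$ where $\nu_j$ is an integer and $|\nu_j|\leq D$. Since
$\im(1/\kappa)=O(\eps)$, we have
$\|\ee{t\partial_j/\kappa}\|\leq\ee{Ct(1+\eps D)}$ for $t\geq0$. The Dyson series
in $L_1$ gives $\|\cA_+\|\leq C_\eps\ee{C\eps D}$.

The factors $(1\pm\rho/n)/(n\pm s)$ in \eqref{rec} have norm at most $C/n$ for
$n$ larger than a fixed $n_0$, and at most $C_\eps$ for $n\leq n_0$. By
induction, $\sum_n\|U_n\|t^n$ is majorized coefficientwise by
\[
C_\eps\exp\Bigl(C\sum_k\|B_k\|\frac{t^{k+1}}{k+1}\Bigr),
\]
and so is $\sum_n\|U_n^*\|t^n$. As $\sum_k\|B_k\|t^k\leq C(1+D)$ for small $t$,
the norms of $U(\ii\eps)$ and $U^*(\ii\eps)$ are at most $C_\eps\ee{C\eps D}$.

Hence $\|I_r\|\leq C_\eps\ee{C\eps D}$ on the circle, and by the maximum
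principle also at $\kappa_0$. If $f$ converges in the unit polydisc, the part
of $I_rf$ of degree $D$ therefore has norm at most $C_\eps\ee{C\eps D}\|f\|$.
So $I_rf$ converges for $|w_j|<\varrho\,\ee{-C\eps}$. Now let $\eps\to0$ and then
$\varrho\to1$.

\setcounter{equation}{0}
\renewcommand{\theequation}{B\arabic{equation}}
\section*{Appendix B: Elementary proofs}

\noindent{\bf B.1 Proofs of Lemmas 1 and 2.} We write $\chi(x)=\chi(x,z)$, and
a prime denotes $\partial_x$. We use the classical addition formulas
\begin{align}
\chi(x)\chi(y)&=\chi(x+y)\bigl[\phi(x)+\phi(y)+\phi(z)-\phi(x+y+z)\bigr],\label{K1}\\
\chi(x)\chi(-x)&=V(z)-V(x).\label{K2}
\end{align}
Applying $\partial_y-\partial_x$ to \eqref{K1} gives
\begin{equation}\label{K3}
\chi(x)\chi'(y)-\chi'(x)\chi(y)=\chi(x+y)\bigl[V(x)-V(y)\bigr].
\end{equation}
Let $g(z)=2\sum_{n,l\geq1}nq^{2nl}(\cos lz-1)$. From \eqref{four} we get
\begin{equation}\label{K4}
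\partial_\beta\chi=\partial_z\chi',\qquad\partial_\beta\phi(z)=\partial_zg(z),\qquad
\chi'(x,0)=-V(x).
\end{equation}
Moreover, if $V(y)=y^{-2}+c_0+O(y^2)$, then
$\chi(y)=y^{-1}+\phi(z)+(g(z)-c_0)y+O(y^2)$. The constant term of \eqref{K3} at
$y=0$ is therefore
\begin{equation}\label{K5}
\chi''(x)-2\phi(z)\chi'(x)-2\bigl[V(x)-g(z)\bigr]\chi(x)=0 .
\end{equation}

For Lemma 1 we put
\[
Q_{jl}=2\lambda m_l\chi'(x_{jl})\quad(j\neq l),\qquad
Q_{jj}=2\lambda m_jg(z)+2\lambda\sum_{l\neq j}m_lV(x_{jl}).
\]
By \eqref{K4}, $Q(0)\iota=0$, $\varpi Q(0)=0$ and
$\partial_zQ+2\partial_\beta L=0$. It remains to show that $[\cH+Q,L]=0$. Write
$L=L^\partial+L^\phi+L^\chi$, where $L^\partial={\rm diag}(\partial_j/m_j)$,
$L^\phi=-\lambda\phi(z)\,{\rm diag}(m_j)$, and $L^\chi$ is the off-diagonal part.
For $j\neq l$, with all functions of $x$ evaluated at $x_{jl}$,
\begin{align*}
\bigl([\cH,L^\chi]+[Q,L^\partial]\bigr)_{jl}&=\lambda m_l(m_j-m_l)\,\chi''/(m_jm_l),\\
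[Q,L^\phi]_{jl}&=2\lambda^2m_l(m_j-m_l)\,\phi(z)\chi',\\
[Q,L^\chi]_{jl}&=2\lambda^2m_l(m_j-m_l)\bigl[V-g(z)\bigr]\chi .
\end{align*}
In the first line the terms with derivatives $\partial_j,\partial_l$ have
cancelled. In the last line the terms involving a third particle have
cancelled by \eqref{K3}. The sum of the three lines is trivially zero if
$m_j=m_l$. Otherwise $m_jm_l=-1/\lambda$, and the sum vanishes by \eqref{K5}.
Using the derivative of \eqref{K2}, the $j$-th diagonal entry of $[\cH+Q,L]$ is
\[
\sum_{l\neq j}\Bigl(-\frac{\gamma_{jl}}{m_j}-\frac{2\lambda m_l}{m_j}
+2\lambda^2m_jm_l\Bigr)V'(x_{jl})=0 .
\]
This proves Lemma 1.

For Lemma 2 let $t=x_j-y_k$. We apply \eqref{K1} to
$\chi(x_{jl})\chi(x_l-y_k)$. The terms $\phi(x_{jl})$ cancel against those
coming from $\partial_jF$, and we obtain
\begin{align*}
\frac{(L(\vx;z)G)_{jk}}{G_{jk}}
={}&\Bigl(\frac1{m_j}-\lambda m_j\Bigr)\bigl[\phi(t+z)-\phi(t)\bigr]
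+\lambda a\bigl[\phi(t+z)-\phi(z)\bigr]\\
&-\lambda\sum_{l=1}^M\mu_l\phi(x_j-y_l)-\lambda\sum_{l=1}^Nm_l\phi(x_l-y_k).
\end{align*}
Up to a constant factor, $G$ is symmetric under the interchange
$(\vx,m,j)\leftrightarrow(-\vy,\mu,k)$. By \eqref{mass}, this interchange only
replaces $a$ by $b$ on the right hand side. Since
$\partial_z\log G_{jk}=\phi(t+z)-\phi(z)$, we get
$[L(\vx;z)-L(-\vy;z)]G=\lambda(a-b)\partial_zG$. Finally,
$L(-\vy;z)=-L(\vy;-z)$. \QED

\head{B.2 Proof of Theorem 3.} Let $\vX=(\vx,\vy)$, and let $e_J$ be $m_j$ for
$X_J=x_j$ and $-\mu_k$ for $X_J=y_k$. Then
$F=\prod_{J<K}\theta(X_J-X_K)^{\lambda e_Je_K}$ and $\kappa=\lambda\sum_Je_J$.
Consider a non-commutative polynomial $R$ in the $\partial_J$, in
$\partial_\beta$ and in elliptic coefficients, of weights $1$, $2$ and $0$. If
$R$ has weight at most $W$, let $R_W(\xi,\tau)$ be obtained from its terms of
weight $W$ by substituting commuting variables $\xi_J$ for $\partial_J$ and
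$\tau$ for $\partial_\beta$. We claim that $RF=0$ implies
\begin{equation}\label{symb}
R_W(\xi,\tau)=0\quad\mbox{whenever}\quad\sum_J\xi_J=0\ \mbox{ and }\
2\kappa\tau=\sum_J\xi_J^2/e_J .
\end{equation}

The function $F^{-1}RF$ is meromorphic, so the equation $RF=0$ remains true
after the substitution $\vX\to\vX+\ii\beta n$, for any $n\in\Z^{N+M}$. This
substitution fixes the elliptic coefficients and the $\partial_J$, and it turns
$\partial_\beta$ into $\partial_\beta-\ii\sum_Jn_J\partial_J$. Since
$\theta(x+\ii\beta l)=(-1)^l\ee{-\ii lx+\beta l^2/2}\theta(x)$, it multiplies $F$
by a constant times $\ee{\xi\cdot\vX-\beta\tau}$, where
\[
\xi_J=-\ii e_J\Bigl(\kappa n_J-\lambda\sum_Ke_Kn_K\Bigr),\qquad
\tau=-\frac\lambda2\sum_{J<K}e_Je_K(n_J-n_K)^2 .
\]
These satisfy $-\ii\,n\cdot\xi=2\tau$ and the two equations in \eqref{symb}.
Removing the exponential factor, we see that $RF=0$ still holds after the
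replacements
\[
\partial_J\to\partial_J+\xi_J,\qquad
\partial_\beta\to\partial_\beta-\ii\sum_Jn_J\partial_J+\tau .
\]
The resulting expression is a polynomial in $n$ of degree at most $W$, and its
part of degree $W$ is $R_W(\xi,\tau)F$. It vanishes on $\Z^{N+M}$, hence
identically. Because $\kappa\neq0$, the linear map $n\mapsto\xi$ on $\C^{N+M}$ has
a one dimensional kernel, so its image is the whole hyperplane
$\sum_J\xi_J=0$. This proves \eqref{symb}.

For (a), put $B=R_1/(2\kappa)$. The operator $R_0+R_1\partial_\beta-B\cK$ does not
contain $\partial_\beta$. We can write it as $A\cP+R$, where $R$ has elliptic
coefficients and contains no derivative in the last variable. Then $RF=0$. By
\eqref{symb} the principal symbol of $R$ vanishes for all values of the
remaining $\xi_J$, so $R=0$.

For (b), let $\pi_l=\sum_{j\leq N}\xi_j^l$. We apply \eqref{symb} with $W=r$ to
$H^{(r)}_N(\vx)+R$. It expresses $\pi_r$ as a function of
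$\pi_1,\dots,\pi_{r-1}$ and the $\xi_J$ with $J>N$; here we use that $\tau$ is such
a function, as $r\geq3$. The only constraint on $\xi$ is
$\pi_1=-\sum_{J>N}\xi_J$. But $(\pi_1,\dots,\pi_N)$ takes every value in $\C^N$, so
$\pi_r$ can be varied while all these quantities stay fixed. This is a
contradiction. The argument with $\vx$ and $\vy$ interchanged is the same. \QED

\end{document}
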